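\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Prox}{\mathrm{Prox}}
\newcommand{\AMSE}{\mathrm{AMSE}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\title{Model averaging in high dimensions: a short proof of the\\
asymptotic mean squared error formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust sparse estimators computed from the same data are dependent, and the
risk of their weighted average reflects this dependence. Zhou, Claeskens and
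Bradic (2020) found the almost sure limit of that risk for estimators produced
by robust approximate message passing. We give a short proof of their theorem
that invokes no state evolution result. A known exact decomposition of the
Gaussian design is made once, for all estimators and iterations together, and
is followed by a law of large numbers for independent rows. What remains is a
deterministic induction on two statements, in which Stein's identity cancels
the memory terms and the Bolzano--Weierstrass theorem takes the place of error
estimates. No matrix is inverted, so singular covariances need no separate
treatment. The proof also identifies the correlations that the original
statement leaves unspecified, and yields a consistent estimator of the risk.
\end{abstract}

\section{Introduction}

We revisit the main theorem of \citet{ZCB}, their Theorem~1. It concerns $K$
runs of the robust approximate message passing (RAMP) algorithm on one data
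set, each with its own loss function. The mean squared error of any weighted
average of the $K$ iterates converges almost surely to a quadratic form in the
weights. The difficulty lies in the off-diagonal entries of this form, which
depend on the joint behaviour of recursions that share a design matrix.

The original proof builds on Lemma~1 of \citet{BM}, and reworks part of the
proof of that lemma for pairs of recursions. The underlying method, due to
\citet{Bolthausen}, conditions on the past at every iteration and regresses the
new iterate on the earlier ones. \citet{JM} extend it to matrix-valued
iterates, and \citet{Feng} give an exposition. The regression coefficients
involve inverse Gram matrices, whose limits have to be controlled. Singular
limits are handled by perturbing the recursion \citep{BMN,DK} or by a rank
stability argument \citep{Yang}. In model averaging they occur from the first
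step, since all $K$ recursions start at the same point.

A second approach orthonormalizes the iterates. \citet{Lu} uses it to simulate
the dynamics without generating the matrix, and \citet{CLO} combine it with a
Cholesky analysis to obtain state evolution. \citet{LW} write the iterates of a
single recursion as combinations of independent Gaussian vectors, with random
coefficients, plus remainders that they bound over a growing number of
iterations; see also \citet{CSX}. The simplest self-contained derivation of
state evolution that we know is that of \citet{Reeves}, who couples a
symmetric Gaussian matrix to a comparison process through an exact identity.
His theorem requires a positive definite covariance. Its proof works with the
Cholesky factor, with concentration bounds for sample covariances, and with a
stability estimate that leads from the comparison process back to the
algorithm. These estimates give finite-sample bounds, which we do not seek.

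In this paper we keep the exact identity and dispense with the error analysis.
Our Lemma~\ref{lem:split} is the rectangular form of the identity in
\citet[Section~3.1]{Reeves}, and we apply it to the actual iterates, as
\citet{LW} do with their decomposition. We prove the lemma but claim no novelty
for it. Our contribution is the short passage from there to the theorem. The
lemma supplies two Gaussian matrices with a fixed number of columns. We fix one
outcome on which the empirical distributions of their rows converge, and no
probabilistic argument is needed afterwards. The coefficient vectors of the
iterates are bounded, so they converge along subsequences. Their limits never
have to be identified, because only their inner products enter the answer. The
proof therefore needs no nondegeneracy condition, perturbation, comparison
process, covering argument or bound on the norm of the design. It tracks no
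covariances across iterations, and it is the same for $K$ recursions as for one.

Organization of the paper. Sections~\ref{sec:model}--\ref{sec:SE} set out the
model, the algorithm and its state evolution. Section~\ref{sec:main} states the
results, and Section~\ref{sec:disc} comments on their scope. The assumptions
and all proofs are in the Appendix.

\section{Model-averaged and composite estimation}\label{sec:model}

The data follow $Y=X\beta+\varepsilon$, where $X\in\R^{n\times p}$ has
independent $N(0,1/n)$ entries. Limits are taken as $p\to\infty$ with
$n/p\to\delta$. Given convex losses $\rho_1,\dots,\rho_K$, let
$\widehat\beta_{k,t}$ be the $t$th RAMP iterate for the loss $\rho_k$. For
$w\in\R^K$ the model-averaged estimator is
\[
\widehat\beta_{\MA,t}=\sum_{k=1}^K w_k\widehat\beta_{k,t}.
\]
A composite estimator is the case $K=1$, with a convex combination of losses
in the role of $\rho_1$.

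\section{Robust approximate message passing}\label{sec:RAMP}

\subsection{Notation}

Scalar functions act on vectors entry by entry, $\|\cdot\|$ is the Euclidean
norm, $\|\cdot\|_0$ counts nonzero entries, and $\partial_1$ differentiates in
the first argument. Soft thresholding is
$\eta(x;\theta)=\mathrm{sign}(x)(|x|-\theta)_+$. For $b>0$, the proximal map
and the rescaled effective score of $\rho_k$ are
\[
\Prox_k(z;b)=\arg\min_x\{b\rho_k(x)+\tfrac12(x-z)^2\},\qquad
G_k(z;b)=\frac{\delta}{\omega}\{z-\Prox_k(z;b)\}.
\]
Here $\omega>0$ is a constant, taken in \citet{ZCB} to be the limit of
$\|\beta\|_0/p$. The function $G_k(\cdot\,;b)$ is nondecreasing and Lipschitz,
and
\begin{equation}\label{eq:Gb}
|G_k(z;b')-G_k(z;b)|\le |b'/b-1|\,|G_k(z;b)|;
\end{equation}
see Section~\ref{sec:proofGb}.

\subsection{The algorithm}

The algorithm goes back to \citet{DM} and \citet{Bradic}. For each $k$, fix
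$\alpha_k>0$, start from $\widehat\beta_{k,0}=0$ and $m_{k,-1}=0$, and repeat
the following for $t=0,1,\dots$

\medskip\noindent\textbf{Step 1: Residuals.}
With $\pi_{k,t}=\|\widehat\beta_{k,t}\|_0/n$, put
\[
z_{k,t}=Y-X\widehat\beta_{k,t}+\pi_{k,t}\,m_{k,t-1}.
\]
\textbf{Step 2: Score.}
From $z_{k,t}$, choose $b_{k,t}>0$ so that the estimated mean slope of
$G_k(\cdot\,;b_{k,t})$ is one. Put
\[
m_{k,t}=G_k(z_{k,t};b_{k,t}),\qquad
\theta_{k,t}=\alpha_k\|m_{k,t}\|/\sqrt n .
\]
\textbf{Step 3: Estimate.} Put
\[
\widetilde\beta_{k,t}=\widehat\beta_{k,t}+X^\top m_{k,t},\qquad
\widehat\beta_{k,t+1}=\eta(\widetilde\beta_{k,t};\theta_{k,t}).
\]

\section{State evolution}\label{sec:SE}

Let $B_0$ and $\varepsilon_0$ follow the limiting empirical distributions of
the entries of $\beta$ and $\varepsilon$. We define $K\times K$ matrices
$\Sigma_t$ and $\Gamma_t$, which may be singular. Every entry of $\Sigma_0$
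equals $E[B_0^2]$. Given $\Sigma_t$, let
$(S_{1,t},\dots,S_{K,t})\sim N(0,\Sigma_t/\delta)$ be independent of
$\varepsilon_0$. The population value $\bar b_{k,t}$ of $b_{k,t}$ solves
\begin{equation}\label{eq:slope}
E[\partial_1G_k(\varepsilon_0+S_{k,t};\bar b_{k,t})]=1 ;
\end{equation}
see \ref{A:b} in the Appendix. Set
\begin{equation}\label{eq:Gamma}
(\Gamma_t)_{kl}=E\big[G_k(\varepsilon_0+S_{k,t};\bar b_{k,t})\,
G_l(\varepsilon_0+S_{l,t};\bar b_{l,t})\big],
\end{equation}
together with $\bar\zeta_{k,t}=(\Gamma_t)_{kk}^{1/2}$ and
$\bar\theta_{k,t}=\alpha_k\bar\zeta_{k,t}$. Finally, let
$(W_{1,t},\dots,W_{K,t})\sim N(0,\Gamma_t)$ be independent of $B_0$, and set
\begin{equation}\label{eq:Sigma}
(\Sigma_{t+1})_{kl}=E\big[\{\eta(B_0+W_{k,t};\bar\theta_{k,t})-B_0\}
\{\eta(B_0+W_{l,t};\bar\theta_{l,t})-B_0\}\big].
\end{equation}
On the diagonal this is the scalar state evolution used by \citet{ZCB}, with
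$\bar\sigma_{k,t}^2=(\Sigma_t)_{kk}/\delta$.

We always have $\bar\zeta_{k,t}>0$. Indeed, $\varepsilon_0+S_{k,t}$ has a
density, and the derivative of the monotone function
$G_k(\cdot\,;\bar b_{k,t})$ vanishes almost everywhere on its zero set. Hence
$\bar\zeta_{k,t}=0$ would contradict \eqref{eq:slope}.

\section{Theoretical contributions}\label{sec:main}

\subsection{Asymptotic mean squared error}

The first lemma describes what any procedure sees of $X$ in finitely many
matrix--vector products. We call a matrix \emph{standard Gaussian} if its
entries are independent $N(0,1)$ variables.

\begin{lemma}\label{lem:split}
Let $N\le\min(n,p)$, and let $\sqrt nX\in\R^{n\times p}$ and
$C\in\R^{N\times N}$ be independent and standard Gaussian. Suppose that
$q_1,m_1,\dots,q_N,m_N$, with $q_s\in\R^p$ and $m_s\in\R^n$, are chosen in this
order, each as a measurable function of the products $Xq_r$ and $X^\top m_r$
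of its predecessors. Then there are matrices $Q\in\R^{p\times N}$ and
$M\in\R^{n\times N}$ with orthonormal columns, whose ranges contain all the
$q_s$ and all the $m_s$ respectively, and independent standard Gaussian
matrices $U\in\R^{n\times N}$ and $V\in\R^{p\times N}$, such that
\begin{equation}\label{eq:split}
\sqrt n\,XQ=U+M(V^\top Q-C),\qquad
\sqrt n\,X^\top M=V+Q(U^\top M-C^\top).
\end{equation}
\end{lemma}

In each identity, the first term produces the Gaussian noise of state
evolution, the second is cancelled by the memory term of the algorithm, and the
term with $C$ is negligible. This leads to Theorem~1 of \citet{ZCB}.

\begin{theorem}\label{thm:main}
Assume \ref{A:X}--\ref{A:b} in the Appendix. With probability one, for all
$t\ge0$ and all $k,l\le K$,
\begin{equation}\label{eq:main}
\lim_{p\to\infty}\frac1p(\widehat\beta_{k,t}-\beta)^\top
(\widehat\beta_{l,t}-\beta)=(\Sigma_t)_{kl},
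\end{equation}
and hence, for all $w\in\R^K$,
\[
\AMSE(\widehat\beta_{\MA,t},\beta)
=\lim_{p\to\infty}\frac1p\|\widehat\beta_{\MA,t}-\beta\|^2=w^\top\Sigma_tw .
\]
For $t\ge1$,
\[
(\Sigma_t)_{k_1k_2}=E\Big[\prod_{r=1}^2
\big\{\eta(B_0+\bar\zeta_{k_r,t-1}Z_{k_r};\bar\theta_{k_r,t-1})-B_0\big\}\Big],
\]
where $Z_1,\dots,Z_K$ are jointly Gaussian $N(0,1)$ variables, independent of
$B_0$, with
$\Cov(Z_k,Z_l)=(\Gamma_{t-1})_{kl}/(\bar\zeta_{k,t-1}\bar\zeta_{l,t-1})$.
\end{theorem}

The original statement allows the $Z_k$ to be correlated, but gives no
recursion for the correlations.

\subsection{Estimating optimal weights}

The limits found in the proof also give an estimator of $\Sigma_t$. It is of
the Stein type used by \citet{BEM} and in Theorem~2 of \citet{ZCB}.

\begin{corollary}\label{cor:est}
Under the assumptions of Theorem~\ref{thm:main}, the statistic
\begin{align*}
(\widehat\Sigma_{t+1})_{kl}
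&=\frac1p(\widehat\beta_{k,t+1}-\widetilde\beta_{k,t})^\top
(\widehat\beta_{l,t+1}-\widetilde\beta_{l,t})\\
&\quad+\frac{m_{k,t}^\top m_{l,t}}{n}
\Big(\frac{\|\widehat\beta_{k,t+1}\|_0+\|\widehat\beta_{l,t+1}\|_0}{p}-1\Big)
\end{align*}
converges almost surely to $(\Sigma_{t+1})_{kl}$.
\end{corollary}

If $\Sigma_{t+1}$ is invertible, the weights
$\widehat\Sigma_{t+1}^{-1}\mathbf 1/(\mathbf 1^\top\widehat\Sigma_{t+1}^{-1}\mathbf 1)$
therefore converge to the minimizer of the AMSE among weights that sum to one.
In place of $m_{k,t}^\top m_{l,t}/n$, \citet{ZCB} use the sample covariance of
the entries of $\widetilde\beta_{k,t}$ and $\widetilde\beta_{l,t}$. The change
matters, since that covariance tends to $(\Gamma_t)_{kl}+\Var(B_0)$; see
Section~\ref{sec:proofcor}.

\section{Discussion}\label{sec:disc}

The dependence among the $K$ estimators needs no argument of its own. Each
debiased estimator $\widetilde\beta_{k,t}$ is asymptotically $\beta$ plus a
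linear combination of the columns of one matrix $V$, and the covariances are
inner products of the coefficient vectors.

Because it relies on compactness, the proof gives no rate of convergence. Like
the original theorem, it concerns a fixed iteration $t$. The passage from the
iterates to the $l_1$-regularized minimizers is a separate result
\citep{Bradic}, which we do not use. For averages of regularized minimizers,
see also \citet{Koriyama}.

\section*{Appendix}
\appendix

\section{Assumptions}

All problem sizes are defined on one probability space. No relation between
the designs for different $p$ is assumed.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:X} Design: $\sqrt nX$ is standard Gaussian and independent of
$(\beta,\varepsilon)$, and $n/p\to\delta\in(0,\infty)$.

\item\label{A:emp} Coefficients and errors: almost surely, the empirical
distributions of the entries of $\beta$ and of $\varepsilon$ converge weakly to
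the laws of $B_0$ and $\varepsilon_0$, with $\|\beta\|^2/p\to E[B_0^2]<\infty$
and $\|\varepsilon\|^2/n\to E[\varepsilon_0^2]<\infty$. The variable
$\varepsilon_0$ has a density.

\item\label{A:loss} Losses: each $\rho_k:\R\to\R$ is convex.

\item\label{A:b} Step 2 estimates its population value: $b_{k,t}$ is a
measurable function of $z_{k,t}$, and $b_{k,t}\to\bar b_{k,t}>0$ almost surely
on the event that the empirical distribution of $z_{k,t}$ converges weakly to
the law of $\varepsilon_0+S_{k,t}$.
\end{enumerate}

Conditions \ref{A:X}--\ref{A:loss} hold under the model and the five
assumptions of \citet{ZCB}, with the moment index $\kappa=2$ that they take for
this algorithm.

Condition \ref{A:b} spells out a convention of that paper. It uses one symbol
for $b_{k,t}$ and $\bar b_{k,t}$, takes the state evolution to be uniquely
defined, and describes Step~2 as solving \eqref{eq:slope} with a consistent
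estimate of the left side. Some such identification is needed for the
deterministic matrix $\Sigma_t$ to describe the algorithm. In
Section~\ref{sec:b} we verify \ref{A:b} for the empirical slope when the root
is unique, and explain what holds otherwise. The kernel estimate of the slope
proposed in \citet{ZCB} enters here, as it does there, only through its
consistency, which we do not examine.

\section{Lemmas and Proofs}

\subsection{Auxiliary definitions and lemmas}

In this subsection $d$ stands for $n$ or $p$, the number $N$ is fixed, and
$\xi\sim N(0,I_N)$ is independent of a square-integrable variable $x_0$. We use
the identity of \citet{Stein} in the following form: for Lipschitz
$g:\R\to\R$ and $c\in\R^N$,
\begin{equation}\label{eq:stein}
E[\xi\,g(x_0+c^\top\xi)]=c\,E[g'(x_0+c^\top\xi)].
\end{equation}
This is integration by parts in the direction of $c$. For $c=0$ both sides
vanish.

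\begin{lemma}[Law of large numbers]\label{lem:LLN}
For each $p$, let $H\in\R^{d\times N}$ be standard Gaussian, with rows $H_j$,
and independent of $x\in\R^d$. Suppose that, almost surely, the empirical
distribution of $x$ converges weakly to the law of $x_0$ and
$\|x\|^2/d\to E[x_0^2]$. Then there is one event of probability one on which
\begin{equation}\label{eq:LLN}
\frac1d\sum_{j=1}^d\psi(x_j,H_j)\to E[\psi(x_0,\xi)]
\end{equation}
for every continuous $\psi:\R^{1+N}\to\R$ of at most quadratic growth.
\end{lemma}

\begin{proof}
Let $\psi$ be bounded and continuous, so that the same is true of
$\bar\psi(y)=E[\psi(y,\xi)]$. By Hoeffding's inequality given $x$ and the
Borel--Cantelli lemma, the left side of \eqref{eq:LLN} is almost surely
$d^{-1}\sum_j\bar\psi(x_j)+o(1)$, which has the stated limit. Taking a
countable convergence-determining family of such $\psi$, we get almost sure
weak convergence of the empirical distribution of the $(x_j,H_j)$. Its second
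moment converges too, by the hypothesis on $x$, the chi-square tail bound and
Borel--Cantelli. The squared norm is then uniformly integrable, which extends
\eqref{eq:LLN} to all continuous $\psi$ of quadratic growth.
\end{proof}

\begin{definition}\label{def:approx}
Fix an outcome in the event of Lemma~\ref{lem:LLN}. For a sequence of vectors
$y\in\R^d$ and a Lipschitz function $\phi$, write $y\approx\phi(x_0,\xi)$ if
$d^{-1}\sum_j\{y_j-\phi(x_j,H_j)\}^2\to0$.
\end{definition}

Two rules hold, along the whole sequence or along any subsequence.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The relation $\approx$ is preserved by taking differences, by
applying a fixed Lipschitz function to both sides, and by adding to $y$ a
vector of norm $o(\sqrt d)$. If $c\to\bar c$ in $\R^N$, then
$x+Hc\approx x_0+\bar c^\top\xi$.
\item\label{R2} If $y\approx\Phi$ and $y'\approx\Phi'$, then
$y^\top y'/d\to E[\Phi\Phi']$. In particular $H^\top y/d\to E[\xi\Phi]$.
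Moreover, the empirical distribution of $y$ converges weakly to the law of
$\Phi$.
\end{enumerate}
Rule \ref{R1} follows from the definition and $\sum_j\|H_j\|^2=O(d)$. Rule
\ref{R2} follows from the Cauchy--Schwarz inequality and \eqref{eq:LLN},
applied to the product of the two Lipschitz functions and to bounded Lipschitz
functions of the first. Since the outcome is fixed, $c$ may depend on $H$ in
any way.

\subsection{Proofs}

\subsubsection{Proof of \eqref{eq:Gb}}\label{sec:proofGb}

\begin{proof}
We drop the index $k$. We have $x=\Prox(z;b)$ if and only if $z=x+by$ for some
$y\in\partial\rho(x)$. As $\partial\rho$ is monotone, both $x$ and $z-x$ are
nondecreasing in $z$, so both are $1$-Lipschitz. The same criterion gives
$x=\Prox(x+b'y;b')$. Hence
\[
|\Prox(z;b')-x|\le|z-x-b'y|=|b'/b-1|\,|z-x|.\qedhere
\]
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:split}}

\begin{proof}
Apply the Gram--Schmidt procedure to the $q_s$ to get the columns
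$e_1,\dots,e_N$ of $Q$, and to the $m_s$ to get the columns $f_1,\dots,f_N$ of
$M$. Whenever a vector lies in the span of the columns already built, use
instead the first standard basis vector outside that span. With $A=\sqrt nX$
and $\gamma_{rs}=f_r^\top Ae_s$, define the columns of $U$ and $V$ by
\begin{equation}\label{eq:uv}
u_s=Ae_s-\sum_{r<s}(\gamma_{rs}-C_{rs})f_r,\qquad
v_r=A^\top f_r-\sum_{s\le r}(\gamma_{rs}-C_{rs})e_s .
\end{equation}
Taking inner products gives
\[
v_r^\top e_s-C_{rs}=(\gamma_{rs}-C_{rs})I\{r<s\},\qquad
u_s^\top f_r-C_{rs}=(\gamma_{rs}-C_{rs})I\{s\le r\}.
\]
Thus \eqref{eq:uv} is \eqref{eq:split}, read column by column.

To find the law of $(U,V)$, reveal $Ae_1,A^\top f_1,Ae_2,\dots$ in turn, each
together with the entries of $C$ in the corresponding formula of
\eqref{eq:uv}. Every entry of $C$ occurs once. The next direction is always
determined by what has been revealed, since $Xq_r$ is a known combination of
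$Ae_1,\dots,Ae_r$, and likewise for $X^\top m_r$.

Let $\Pi_e$ and $\Pi_f$ project onto the orthogonal complements of the
directions used so far. We claim that, given what has been revealed,
$\Pi_fA\Pi_e$ and the unused entries of $C$ have the joint law they would have
if $(A,C)$ were drawn afresh. This is true at the start. If $e_s$ comes next,
the two terms of
\[
\Pi_fA\Pi_e=(\Pi_fAe_s)e_s^\top+\Pi_fA(\Pi_e-e_se_s^\top)
\]
are, conditionally, orthogonal components of a standard Gaussian matrix. They
are therefore independent, and $\Pi_fAe_s\sim N(0,\Pi_f)$. The rest of $Ae_s$,
namely $\sum_{r<s}\gamma_{rs}f_r$, is already known from the $A^\top f_r$. So
the claim survives this step, and
\[
u_s=\Pi_fAe_s+\sum_{r<s}C_{rs}f_r
\]
is conditionally $N(0,I_n)$. The step for $f_r$ is the same after
transposition. Hence each of $u_1,v_1,\dots,u_N,v_N$ is standard normal given
its predecessors.
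\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
It suffices to prove \eqref{eq:main} for $t\le T+1$, with $T$ fixed. The other
assertions follow by expanding the square and by putting
$Z_k=W_{k,t-1}/\bar\zeta_{k,t-1}$ in \eqref{eq:Sigma}.

With $q_{k,t}=\beta-\widehat\beta_{k,t}$, the algorithm reads
\[
z_{k,t}=\varepsilon+Xq_{k,t}+\pi_{k,t}m_{k,t-1},\qquad
\widetilde\beta_{k,t}=\beta+X^\top m_{k,t}-q_{k,t}.
\]
Apply Lemma~\ref{lem:split}, conditionally on $(\beta,\varepsilon)$, to the
$N=K(T+1)$ pairs $(q_{k,t},m_{k,t})$ with $t\le T$, ordered by $t$ and then by
$k$. Use the same auxiliary matrix $C$, independent of all the data, for every
large $p$. Define $a_{k,t},c_{k,t}\in\R^N$ by
\[
q_{k,t}=\sqrt n\,Qa_{k,t},\qquad m_{k,t}=\sqrt n\,Mc_{k,t},\qquad c_{k,-1}=0 .
\]
Multiplying the two identities in \eqref{eq:split} by $a_{k,t}$ and $c_{k,t}$
gives, exactly,
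\begin{align}
z_{k,t}&=\varepsilon+Ua_{k,t}
+\sqrt n\,M\big\{V^\top q_{k,t}/n+\pi_{k,t}c_{k,t-1}\big\}-MCa_{k,t},
\label{eq:z}\\
\widetilde\beta_{k,t}&=\beta+Vc_{k,t}
+\sqrt n\,Q\big\{U^\top m_{k,t}/n-a_{k,t}\big\}-QC^\top c_{k,t}.
\label{eq:bt}
\end{align}

The conditional law of $(U,V)$ does not depend on $(\beta,\varepsilon)$, so
Lemma~\ref{lem:LLN} applies to $(\varepsilon,U)$ in $\R^n$ and to $(\beta,V)$
in $\R^p$. Fix an outcome on which both of its conclusions and \ref{A:b} hold.
The rest of the proof is deterministic. We show by induction on $t$ that, for
all $k$ and $l$,
\begin{equation}\label{eq:IH}
q_{k,t}^\top q_{l,t}/p\to(\Sigma_t)_{kl},\qquad
V^\top q_{k,t}/n+\pi_{k,t}c_{k,t-1}\to0 .
\end{equation}
The first statement is \eqref{eq:main}. For $t=0$ both follow from \ref{R2},
since $q_{k,0}=\beta\approx B_0$ and $E[\xi B_0]=0$.

Assume \eqref{eq:IH} at some $t\le T$. It is enough to show that every
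subsequence has a further subsequence along which \eqref{eq:IH} holds at
$t+1$. We omit the index $t$ where it is clear.

\medskip\noindent\textbf{Step 1: Residuals.}
We have $a_k^\top a_l=q_k^\top q_l/n\to(\Sigma_t)_{kl}/\delta$. The $a_k$ are
thus bounded, and we pass to a subsequence on which $a_k\to\bar a_k$ for every
$k$. The vector $(\bar a_k^\top\xi)_{k\le K}$ has law $N(0,\Sigma_t/\delta)$.
In \eqref{eq:z}, the braces tend to zero by \eqref{eq:IH} and the last term has
bounded norm. By \ref{R1},
\[
z_k\approx\varepsilon_0+\bar a_k^\top\xi .
\]
So the empirical distribution of $z_k$ tends to the law of $\varepsilon_0+S_k$.
This limit does not depend on the subsequence. It therefore holds along the
whole sequence, and \ref{A:b} gives $b_k\to\bar b_k$.

\medskip\noindent\textbf{Step 2: Score.}
By \eqref{eq:Gb} and \ref{R1},
$m_k\approx G_k(\varepsilon_0+\bar a_k^\top\xi;\bar b_k)$. Now \ref{R2},
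\eqref{eq:stein} and \eqref{eq:slope} yield
\begin{align*}
c_k^\top c_l=m_k^\top m_l/n&\to(\Gamma_t)_{kl},\\
U^\top m_k/n&\to
\bar a_k\,E[\partial_1G_k(\varepsilon_0+S_k;\bar b_k)]=\bar a_k .
\end{align*}
By the first line, $\theta_k\to\bar\theta_k$, and we may pass to a subsequence
on which $c_k\to\bar c_k$ for every $k$. The vector
$(\bar c_k^\top\xi)_{k\le K}$ has law $N(0,\Gamma_t)$. By the second line, the
braces in \eqref{eq:bt} tend to zero. Hence
\begin{equation}\label{eq:debiased}
\widetilde\beta_k\approx B_0+\bar c_k^\top\xi .
\end{equation}

\noindent\textbf{Step 3: Estimate.}
Since $\eta$ is Lipschitz in both arguments, \ref{R1} gives
\[
q_{k,t+1}\approx B_0-\eta(B_0+\bar c_k^\top\xi;\bar\theta_k).
\]
Put $P_k=P(|B_0+W_k|>\bar\theta_k)=E[\partial_1\eta(B_0+W_k;\bar\theta_k)]$. By
\ref{R2} and \eqref{eq:stein},
\[
q_{k,t+1}^\top q_{l,t+1}/p\to(\Sigma_{t+1})_{kl},\qquad
V^\top q_{k,t+1}/n\to-\delta^{-1}P_k\,\bar c_k .
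\]
Finally, $\|\widehat\beta_{k,t+1}\|_0/p$ is the proportion of entries of
$\widetilde\beta_k$ that exceed $\theta_k$ in absolute value. It tends to
$P_k$ by \eqref{eq:debiased}, because $\theta_k\to\bar\theta_k$ and, as
$\bar\zeta_k>0$, the variable $B_0+W_k$ has no atoms. Thus
$\pi_{k,t+1}c_k\to\delta^{-1}P_k\,\bar c_k$, which completes \eqref{eq:IH} at
$t+1$.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:est}}\label{sec:proofcor}

\begin{proof}
Keep the notation of the last proof, and let
$L_k=\eta(B_0+W_k;\bar\theta_k)-B_0-W_k$. Steps 2 and 3 and \ref{R2} show that
\[
(\widehat\Sigma_{t+1})_{kl}\to E[L_kL_l]+(\Gamma_t)_{kl}(P_k+P_l-1),
\]
a limit that does not depend on the subsequence. By \eqref{eq:stein},
$E[L_kW_l]=(\Gamma_t)_{kl}(P_k-1)$. The limit therefore equals
$E[(L_k+W_k)(L_l+W_l)]=(\Sigma_{t+1})_{kl}$.
\end{proof}

In the same way, \eqref{eq:debiased} shows that the sample covariance of the
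entries of $\widetilde\beta_k$ and $\widetilde\beta_l$ tends to
$\Cov(B_0+W_k,B_0+W_l)=\Var(B_0)+(\Gamma_t)_{kl}$.

\subsubsection{Estimation of $\bar b$}\label{sec:b}

This part is not used above. It checks \ref{A:b} for the rule that chooses
$b_{k,t}$ in a fixed compact interval $J\subset(0,\infty)$ with
\begin{equation}\label{eq:empslope}
\frac1n\sum_{i=1}^n\partial_1G_k\big((z_{k,t})_i;b_{k,t}\big)=1+o(1),
\end{equation}
where $\partial_1G_k$ is set to zero at points of nondifferentiability. Let
$\rho_k$ be twice continuously differentiable outside a finite set $D$, as is
every loss admitted by \citet{ZCB}. We drop the indices.

Fix $b^*>0$. For $r\in D$, we have $\Prox(z;b^*)=r$ exactly when $z$ lies in the
closed interval $r+b^*\partial\rho(r)$. If $z$ is interior to one of these
intervals, then $\partial_1\Prox=0$ near $(z,b^*)$. If $z$ lies in none of
them, then $\partial_1\Prox=1/\{1+b\rho''(\Prox)\}$ near $(z,b^*)$. So the
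bounded function $\partial_1G$ is jointly continuous at $(z,b^*)$ for all but
finitely many $z$.

Suppose that the empirical distribution of the residuals tends to the law of
$\varepsilon_0+S$, which has a density, and that $b\to b^*$ along a
subsequence. By the continuous mapping theorem, the left side of
\eqref{eq:empslope} tends to $E[\partial_1G(\varepsilon_0+S;b^*)]$. Hence every
limit point of $b$ solves \eqref{eq:slope}, and \ref{A:b} holds if $\bar b$ is
the only root in $J$. If there are several roots, the proof of
Theorem~\ref{thm:main} applies along any subsequence on which the $b_{k,t}$,
$t\le T$, converge, with their limits as the $\bar b_{k,t}$.

For the quantile loss $\rho(x)=(x-u)(\tau-I\{x\le u\})$, the left side of
\eqref{eq:slope} at $b$ is
\[
\frac{\delta}{\omega}\,P\{b(\tau-1)\le\varepsilon_0+S-u\le b\tau\}.
\]
When $\Var(S)>0$, this increases continuously and strictly from $0$ to
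$\delta/\omega$. In the regime $\delta>\omega$ of \citet{ZCB}, the root then
exists and is unique.

\end{document}
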